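\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}_2}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\fS{\mathfrak{S}}
\def\St{\mathrm{St}}
\def\bSt{\overline{\mathrm{St}}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Ind{\mathrm{Ind}}
\def\pts{\F[\mathrm{points}]}
\def\lns{\F[\mathrm{lines}]}
\def\fls{\F[\mathrm{flags}]}

\begin{document}

\title{Quillen's conjecture for $GL_3(\Z[\frac12,i])$ at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma=SL_3(\Z[\frac12,i])$. We show that $H^*(\Gamma;\F)$ is detected on diagonal matrices and is the tensor product of a polynomial algebra on the Chern classes $c_2,c_3$ with an exterior algebra on generators of degrees $3,3,5,5$. Henn had established this in degrees above $8$. It follows that Quillen's conjecture holds for $GL_3(\Z[\frac12,i])$ at the prime $2$. The proof uses no machine calculation.
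\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a ring of $S$-integers in a number field which contains $\frac1p$ and a primitive $p$-th root of unity. Quillen conjectured \cite[14.7]{Q1} that the Chern classes $c_1,\ldots,c_n$ make $H^*(GL_n(\Lambda);\Z/p)$ into a free module over $\Z/p[c_1,\ldots,c_n]$. As in \cite{H3} we call this statement $C(n,\Lambda,p)$.

For $\Lambda=\Z[\frac12]$ and $p=2$ it holds for $n=2$ by Mitchell \cite{Mi} and for $n=3$ by Henn \cite{H2}. It fails for $n=32$ by Dwyer \cite{Dw}, and for all $n\geq14$ by Henn and Lannes \cite{HL}. Over imaginary quadratic rings, Weiss \cite{We} proved $C(2,\Z[\frac12,i],2)$, and Bui and Rahm \cite{BR} treated the analogue for $SL_2$.

The closest earlier work is Henn's paper \cite{H3} on $\Gamma=SL_3(\Z[\frac12,i])$. For an acyclic $\Gamma$-complex $X$ with finite stabilizers he determines the Borel cohomology of the $2$-singular locus $X_s$, and with it $H^d(\Gamma;\F)$ for $d>8$. The degrees up to the virtual cohomological dimension $8$ depend on the pair $(X,X_s)$. They were left open, with the suggestion of a computer calculation, and we know of no later work which determines them. We do so in this paper.

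From now on $\Lambda=\Z[\frac12,i]$, and (co)homology has coefficients in $\F$ unless others are indicated. The classes $c_k$ are the Chern classes of the standard complex representation. The classes $e_{2k-1}$ and $e'_{2k-1}$ are the pullbacks of Quillen's class in $H^{2k-1}(GL_3(\mathbb F_5))$ \cite{Q2} along the homomorphisms $\Lambda\to\mathbb F_5$ given by $i\mapsto3$ and $i\mapsto2$.

\begin{thm}\label{main} Let $\Gamma=SL_3(\Z[\frac12,i])$ and let $T$ be its subgroup of diagonal matrices.

a) The restriction map $H^*(\Gamma;\F)\to H^*(T;\F)$ is injective.

b) There is an isomorphism of graded algebras
$$H^*(\Gamma;\F)\cong\F[c_2,c_3]\otimes E(e_3,e_3',e_5,e_5')\ .$$
\end{thm}

\begin{cor}\label{QC} Conjecture $C(3,\Z[\frac12,i],2)$ is true, and
$$H^*(GL_3(\Z[\tfrac12,i]);\F)\cong\F[c_1,c_2,c_3]\otimes E(e_1,e_1',e_3,e_3',e_5,e_5')\ .$$
\end{cor}

\begin{cor}\label{rel} For every finite dimensional mod-$2$ acyclic $\Gamma$-CW complex $X$ with finite stabilizers,
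$H^*_\Gamma(X,X_s;\F)\cong\Sigma^5\F\oplus\Sigma^5\F\oplus\Sigma^8\F$.
\end{cor}

We use the action on the Bruhat--Tits building, as proposed in \cite{H3}, but we avoid a cell-by-cell calculation for $(X,X_s)$. Degrees $d\geq6$ are reached through Borel--Serre duality and degrees $d\leq4$ through the Tits building. Both ranges are controlled by the Steinberg homology, in degrees at most $2$, of the congruence subgroup of level $1+i$ in $SL_3(\Z[i])$. This involves only small Voronoi cells, which can be organized by their reductions to the Fano plane. An Euler characteristic then settles degree $5$.

The use of Voronoi cells for Steinberg homology goes back to Lee, Szczarba and Soul\'e, and for $\Z[i]$ to Staffeldt \cite{St}; see \cite{DG}. Our calculation in degree $0$ is an analogue of a theorem of Lee and Szczarba \cite{LS}. The product of Steinberg modules used in section \ref{low} is the one studied in \cite{MNP}.

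Section \ref{prelim} recalls Henn's results and sets up duality. Section \ref{vor} contains the calculation over $\Z[i]$. Sections \ref{high} and \ref{low} treat high and low degrees, and section \ref{euler} proves Theorem \ref{main}. The corollaries are deduced in section \ref{cons}.

\section{The singular locus and the dualizing module}\label{prelim}

\subsection{Notation}
Put $\cO=\Z[i]$, $\pi=1+i$ and $\mu_4=\cO^\times$. Let $B=TU$ be the upper triangular subgroup of $\Gamma$, and let $M\cong GL_2(\Lambda)$ be the stabilizer of the decomposition $\Lambda^2\oplus\Lambda e_3$. Since $GL_3(\cO)=SL_3(\cO)\times\mu_4$, we identify $K=SL_3(\cO)$ with $PGL_3(\cO)$. Put $T_0=T\cap K\cong\mu_4^3/\mu_4$. Let $K_\pi$ be the kernel of the reduction map from $K$ onto $G=GL_3(\F)$.

The group $G$ permutes the points, lines and flags of the Fano plane. Its Steinberg module $\bSt$ over $\F$ is simple, self-dual and projective of dimension $8$. We have
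\begin{equation}\label{Stfin}
\bSt_G=(\bSt\otimes\pts)_G=(\bSt\otimes\lns)_G=0,\qquad(\bSt\otimes\fls)_G=\F\ .
\end{equation}
Let $\St\subset\F[\Gamma/B]$ be the mod-$2$ Steinberg module of $GL_3(\Q(i))$. A basis $v_1,v_2,v_3$ of $\Q(i)^3$ defines the element $[v_1,v_2,v_3]\in\St$, the sum of its six flags. We write $\St_2$ for the Steinberg module in rank $2$.

Let $\cB$ be the Bruhat--Tits building at $\pi$, and let $C^j$ be the $\F$-vector space on its $j$-cells. A chamber is a fundamental domain for $\Gamma$. Diagonal matrices in $GL_3(\Lambda)$ permute the three orbits of vertices transitively, and likewise the three orbits of edges. Up to such conjugation, $C^0$ is a sum of three copies of $\Ind_K^\Gamma\F$ and $C^1$ is a sum of three copies of $\Ind_K^\Gamma\pts$. Moreover $C^2=\Ind_K^\Gamma\fls$.

\subsection{Henn's calculation}
We have $H^*(T)=\F[y_1,y_2]\otimes E(x_1,x_2,x_1',x_2')$, with $y_k$ of degree $2$ and the other generators of degree $1$. Each of the pairs $y_k$, $x_k$, $x_k'$ spans a copy of the two-dimensional simple module $V$ of the Weyl group $\fS_3$. By Weiss \cite{We} (see \cite[3.2]{H3}), $H^*(M)$ injects into $H^*(T)$ and
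\begin{equation}\label{weiss}
H^*(M)=\F[c_1,c_2]\otimes E(e_1,e_1',e_3,e_3')\ .
\end{equation}
Here the $c_k$ restrict to polynomials in $y_1,y_2$, and the exterior generators restrict to classes which are linear in the $x_k,x_k'$.

The group $\Gamma$ has $2$-rank $2$. It has one conjugacy class each of subgroups $E_1\cong\Z/2$, of subgroups $E_2\cong(\Z/2)^2$, and of pairs $E_1\subset E_2$. The centralizers are $M$ and $T$ \cite[3.1]{H3}.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and section 3.3]{H3}}]\label{henn}
Let $X$ be as in Corollary \ref{rel}.

a) The centralizer spectral sequence of \cite{H1} yields an exact sequence
$$0\to J\to H^*_\Gamma(X_s)\to A\to0$$
in which $J\cong\Sigma^4\F\oplus\Sigma^4\F\oplus\Sigma^7\F$ and $A$ is a subalgebra of $H^*(T)$.

b) The composite $\psi:H^*(\Gamma)\to H^*_\Gamma(X_s)\to A$ is restriction to $T$. The images of $c_2,c_3,e_3,e_3',e_5,e_5'$ identify $A$ with $\F[c_2,c_3]\otimes E(e_3,e_3',e_5,e_5')$, and
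$$\psi(e_3)=y_1x_2+y_2x_1,\qquad\psi(e_3')=y_1(x_2+x_2')+y_2(x_1+x_1')\ .$$

c) The group $J^{d+1}=\lim^1H^d(C_\Gamma(-))$ is the cokernel of a map
$H^d(M)\to\Hom_{\fS_3}(V,H^d(T))$. The values of the homomorphism attached to a class $x$ are sums of Weyl translates of the restriction of $x$.
\end{thm}

The spectral sequence is one of $H^*(\Gamma)$-modules, and the presentation in c) is natural in the coefficient functor. Hence $H^*(\Gamma)$ acts on $J$ by multiplication in $H^*(T)$. We put $N=\ker\psi$. Theorem \ref{main} is the assertion that $N=0$.

\begin{lem}\label{pairing} If $0\neq u\in J^4$, then $e_3u\neq0$ or $e_3'u\neq0$ in $J^7$.
\end{lem}

\begin{proof} Let $E^k$ be the $k$-th exterior power of $H^1(T)$. By (\ref{weiss}), the classes in $H^3(M)$ and $H^6(M)$ have exterior degree at most $2$. So $J^4$ surjects onto $\Hom_{\fS_3}(V,E^3)$, and $J^7$ surjects onto $\Hom_{\fS_3}(V,\langle y_1,y_2\rangle\otimes E^4)$. As $E^3\cong V\oplus V$ and $E^4\cong\F$, these targets have dimensions $2$ and $1$, so both maps are bijective. An element of $E^3$ annihilated by $\psi(e_3)$ and $\psi(e_3')$ is annihilated by $x_1,x_2,x_1',x_2'$. It is therefore zero.
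\end{proof}

\subsection{Duality}
The symmetric space of $SL_3(\C)$ has a cocompact $K$-equivariant deformation retract of dimension $6$ \cite{Ash}. We subdivide it barycentrically. It serves as a classifying space for proper actions of each cell stabilizer of $\cB$. The iterated mapping cylinder construction over a chamber then gives a cocompact $8$-dimensional $\Gamma$-CW complex $X$ with finite stabilizers, such that $X^H$ is contractible for every finite subgroup $H$. An involution has a $4$-dimensional fixed set in the symmetric space, so $\dim X_s\leq6$. We fix this $X$ until section \ref{cons}.

By Borel and Serre \cite[\S\S5--6]{BS}, $H_c^*(\cB)$ is concentrated in degree $2$, and $H^*_c(X)=H^*(\Gamma;\F\Gamma)$ is concentrated in degree $8$, where it is
$$D=\St\otimes H^2_c(\cB)\ .$$
The map $\nu$ below is a form of the norm map from the theory of Farrell cohomology \cite[Ch.~X]{Br1}.

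\begin{lem}\label{norm} There are maps $\nu:H_k(\Gamma;D)\to H^{8-k}(\Gamma)$ with the following properties.

a) The map $H^{8-k}_\Gamma(X,X_s)\to H^{8-k}(\Gamma)$ factors through $\nu$, and for $k=0$ the first factor $H^8_\Gamma(X,X_s)\to H_0(\Gamma;D)$ is onto.

b) Let $f:P_*\to D$ be a chain map, where $P_*$ is a bounded complex of finite sums of modules induced from finite dimensional representations of finite subgroups. Let $z\in H_k(\Gamma;P_*)$. Suppose that the image of $z$ in $H_k((P_*)_\Gamma)$ is represented by a sum of elements of $P_k$, each of which is fixed by some involution. Then $\nu f_*(z)=0$.
\end{lem}

\begin{proof} Write $R=\F\Gamma$ and $P^\vee=\Hom_R(P,R)$, and let $\epsilon$ be the augmentation. For any complex $P$ there is a natural chain map
$$\mathrm{ev}:P_\Gamma\to\Hom_R(P^\vee,\F),\qquad x\mapsto(h\mapsto\epsilon h(x))\ .$$
Applying it to a projective resolution $Q\to P$ gives a natural map $\nu_P:H_k(\Gamma;P)\to\Ext_R^{-k}(Q^\vee,\F)$.

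If the terms of $P$ are as in b), then $P^\vee\to Q^\vee$ is a quasi-isomorphism, because $R$ is injective over the group algebra of each finite subgroup. In that case $\nu_P$ factors through the map induced by $\mathrm{ev}$ on $H_k(P_\Gamma)$. If an involution fixes $x$, then it fixes every $h(x)\in R$, and so $\epsilon h(x)=0$. Thus $\mathrm{ev}(x)=0$.

The complex $P=C_c^{8-*}(X)$ is quasi-isomorphic to $D$, and $P^\vee$ is the shifted cellular chain complex of $X$. So the target of $\nu_D$ is $H^{8-k}(\Gamma)$. We put $\nu=\nu_D$, and b) follows by naturality.

The subcomplex $C_c^{8-*}(X,X_s)$ consists of finitely generated projective modules, since the stabilizers outside $X_s$ have odd order. For this subcomplex $\nu_P$ is therefore an isomorphism onto $H_\Gamma^{8-k}(X,X_s)$, and naturality gives the factorization in a). The two complexes agree in degree $0$, which gives the surjectivity.
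\end{proof}

\section{The Voronoi complex of $SL_3(\Z[i])$}\label{vor}

\subsection{The cells}
The Voronoi cells are convex polytopes in the space of hermitian matrices modulo positive scalars. Their vertices are matrices $q(v)=vv^*$, which we identify with primitive vectors $v\in\cO^3$ up to units. A cell is \emph{interior} if its vertices span $\Q(i)^3$. Let $\cV_p$ be the $\F$-vector space on the interior cells of dimension $p+2$. Then $\cV_*$ is a $K$-equivariant resolution of $\St$, in which a triangle $\{v_1,v_2,v_3\}$ maps to $[v_1,v_2,v_3]$; see \cite[\S3]{DG} and \cite{AGM}. We use Staffeldt's result that there is a single $K$-orbit of top-dimensional cells \cite{St}, \cite{DG}.

In rank $2$ the cells of positive dimension are edges, triangles and octahedra, with one orbit of each kind. A \emph{pyramid} is the join of such an octahedron in a rank $2$ summand of $\cO^3$ with a generator of a complementary summand.

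\begin{lem}\label{faces} a) An interior cell of dimension at most $4$ is a simplex or a pyramid. The pyramids form one $K$-orbit.

b) The vertices of a simplex have distinct reductions modulo $\pi$. The determinant of any three of them is $0$, a unit, or $\pi$ times a unit.
\end{lem}

\begin{proof} We replace $\cO^3$ by the isomorphic module
$L=\{x\in\cO^3:x_1+x_2+x_3\equiv0\bmod\pi\}$ with the standard hermitian form. Up to units, its minimal vectors are the $15$ vectors $\pi e_j$ and $e_j+i^ke_l$ with $j<l$. The corresponding matrices span the space of hermitian matrices, so they are the vertices of a top-dimensional cell.

The six vertices in the $(j,l)$ coordinate plane form an octahedron with antipodal pairs $\{\pi e_j,\pi e_l\}$, $\{e_j\pm e_l\}$ and $\{e_j\pm ie_l\}$. The sum $q(v)+q(v')$ is the same for these three pairs. So a face which contains an antipodal pair contains the whole octahedron. Two distinct vertices are congruent modulo $\pi L$ exactly when they are antipodal.

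Conversely, let $S$ be a set of vertices without antipodal pairs. A hermitian form $(z_{jl})$ takes the values $2z_{jj}$ and $z_{jj}+z_{ll}+2\,\mathrm{Re}(i^kz_{jl})$ on the vertices. Put $z_{jj}=0$ if $\pi e_j\in S$, and $z_{jj}=1$ otherwise. Then $z_{jj}+z_{ll}>0$. We may choose $z_{jl}$ to be a corner, the midpoint of a side, or the centre of the square
$|\mathrm{Re}\,z|,|\mathrm{Im}\,z|\leq\frac12(z_{jj}+z_{ll})$ so that the form vanishes on $S$ and is positive on the other vertices. Inspection of the off-diagonal entries shows that the $q(v)$, $v\in S$, are linearly independent. Thus $S$ spans a simplicial face.

A proper face containing the octahedron in the $(2,3)$ plane cannot contain $\pi e_1$. It is the join of this octahedron with a simplex whose vertices have first coordinate $1$. This proves a), since monomial matrices act transitively on the choices of an octahedron and one such vertex.

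By Hadamard's inequality, the determinant $\delta$ of three vertices relative to $L$ satisfies $|\delta|^2\leq4$, with equality only for orthogonal triples. Every orthogonal triple contains an antipodal pair. This proves b).
\end{proof}

The reductions of the vertices of a simplex form a subset $S$ of the Fano plane. We call a line contained in $S$ \emph{bent} if the three corresponding vertices are linearly independent. The \emph{pattern} of the simplex is $(S,b)$, where $b$ is the set of bent lines, and its \emph{type} is $(|S|,|b|)$. As an exception, we say that the simplex has type $Q$ if $S$ is the complement of a line. The interior triangles have type $(3,0)$ or $(3,1)$; we call them \emph{unimodular frames} and \emph{bent frames}.

A set of five points of the Fano plane is the union of two lines. A set of six points contains four lines, and each of its points lies on two of them. In all cases with $3\leq|S|\leq6$, the patterns of a given type (leaving aside an unbent line by itself, which is not interior) form one $G$-orbit.

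\begin{lem}\label{orbits} a) Every pattern with $|S|=6$ and $|b|\leq2$ occurs. Hence so does every pattern with $|S|\leq5$.

b) The interior simplices with a given pattern form one $K_\pi$-orbit if $|S|\leq4$ or if the type is $(5,0)$. For the types $(5,1)$ and $(5,2)$ they form two $K_\pi$-orbits, which are exchanged by complex conjugation. Each type with at most five vertices forms one $K$-orbit.

c) The stabilizers in $K_\pi$ are $\mu_4^3/\mu_4$ for a unimodular frame, $(\Z/2)^2$ for a bent frame, $\mu_4$ for type $(4,0)$, and trivial for the types $Q$ and $(4,1)$. The stabilizer of a pyramid contains an involution of $K_\pi$.
\end{lem}

\begin{proof} a) In $L$ take $\pi e_3$, $e_3-e_1$, $e_3-ie_1$, $e_3-e_2$, $e_3-ie_2$ and $w$. The choices $w=e_1-e_2$, $e_1-ie_2$, $e_1+e_2$ give $0$, $1$, $2$ bent lines respectively.

b) We return to the lattice $\cO^3$. If $S$ contains three non-collinear points, the corresponding vertices form a basis. This basis is determined up to $K_\pi$ by its reduction, and we choose coordinates so that it is $e_1,e_2,e_3$. Diagonal matrices bring a fourth vertex to the form $(1,1,1)$, $(1,1,0)$ or $(1,1,\pi)$, according to the pattern.

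For five vertices we normalize the complement of the intersection point of the two lines to be $e_1,e_2,e_3,(1,1,1)$. The fifth vertex is $(u,1,w)$. By Lemma \ref{faces}, the elements $u$, $w-1$ and $w-u$ are units, while each of $w$ and $u-1$ is $0$ or $\pi$ times a unit. The solutions are
$$(u,w)=(1,0);\qquad(\pm i,0);\qquad(1,1\pm i);\qquad(i,1+i),\ (-i,1-i)\ ,$$
grouped by pattern. Complex conjugation preserves the Voronoi decomposition and all patterns, so both members of each pair occur. They are equivalent under $K$: for the second and fourth pair exchange $e_1$ and $e_2$, and for the third use the action of $G$ on patterns.

For a bent frame, $v_4=(v_1+v_2+v_3)/\pi$ completes $v_1,v_2$ to a basis. Replacing $v_j$ by $iv_j$, for $j\leq3$, changes $v_4$ by $iv_j$. So we can prescribe the reduction of $v_4$ off the given line, and there is only one $K_\pi$-orbit.

c) An element of $K_\pi$ which stabilizes a simplex fixes its vertices. For a bent frame, the formula for the change of $v_4$ shows that the eigenvalues agree up to sign. The other cases are immediate; for a pyramid use the involution which is $-1$ on the octahedron and $1$ on the apex.
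\end{proof}

\subsection{Steinberg homology at level $\pi$}
Put $\cH_q=H_q(K_\pi;\St)$ and $\cC_*=(\cV_*)_{K_\pi}$. These are $G$-modules. There is a spectral sequence
\begin{equation}\label{ss}
E^1_{p,q}=\bigoplus_{\dim\sigma=p+2}H_q((K_\pi)_\sigma)\Longrightarrow\cH_{p+q}\ ,
\end{equation}
where $\sigma$ runs over the orbits of interior cells. Its bottom row is $\cC_*$. A pyramid is a cycle in $\cC_*$, because its eight interior facets have the same pattern.

For a basis $p,a,b$ of $\F^3$, choose a unimodular frame $v_p,v_a,v_b$ which lifts it. Let $(p|a,b)\in\cH_1$ be the class of $\xi\otimes[v_p,v_a,v_b]$, where $\xi\in K_\pi$ multiplies $v_p$ by $i$ and fixes $v_a$ and $v_b$. This class is symmetric in $a$ and $b$. The cells of type $(4,0)$ give the relations
\begin{equation}\label{triangle}
(p|a,b)+(p|a,a+b)+(p|b,a+b)=0\ .
\end{equation}

\begin{prop}\label{level} a) $\cH_0\cong\bSt$ and $H_1(\cC_*)=0$.

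b) The classes $(p|a,b)$ span $\cH_1$.

c) The image of $\cH_2\to H_2(\cC_*)$ lies in the sum of two submodules. One is spanned by the pyramids and the other is a quotient of $\lns$.
\end{prop}

\begin{proof} The proof has four steps.

1. \emph{The complex of patterns.} Let $\cK$ be the complex with basis the pairs $(S,b)$, where $S$ is a set of at least three points of the Fano plane and $b$ is a set of at most two lines contained in $S$. We put $(\ell,\emptyset)=0$ for each line $\ell$. The degree of $(S,b)$ is $|S|-3$. The differential is the sum over the points of $S$ of the operation which deletes that point and the lines of $b$ through it.

Put $\langle S,E\rangle=\sum_{b\subset E}(S,b)$. If a point lies on a line of $E$, the terms obtained by deleting it cancel in pairs. Hence
$$\partial\langle S,E\rangle=\sum_{s\in S\setminus\bigcup E}\langle S\setminus\{s\},E\rangle\ ,$$
and $\cK=\bigoplus_E\cK_E$. For $E\neq\emptyset$ the summand $\cK_E$ is the augmented chain complex of the simplex on the points outside $\bigcup E$. There are such points, so $\cK_E$ is acyclic.

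The summand $\cK_\emptyset$ is the chain complex of the $6$-simplex relative to the union of the seven triangles given by the lines. This union is homotopy equivalent to the Tits building of $G$. So the homology of $\cK$ is $\bSt$, concentrated in degree $0$.

2. \emph{The bottom row.} The simplices with at most two bent lines span a subcomplex of $\cC_*$ which maps to $\cK$. By Lemma \ref{orbits} this map is bijective in degrees $\leq1$ and onto in degrees $\leq3$. Its kernel in degree $2$ is spanned by the sums $x+\bar x$ with $x$ of type $(5,1)$ or $(5,2)$. This proves a), and it shows that $H_2(\cC_*)$ is spanned by pyramids and such sums.

A simplex $y$ of type $(6,2)$ has one facet of type $(5,2)$, four of type $(5,1)$ and one of type $(5,0)$. Every pattern of type $(5,2)$ arises in this way. The relations $\partial(y+\bar y)$ therefore eliminate the sums of type $(5,2)$.

A pattern of type $(5,1)$ is given by its bent line $\ell$ and two points $s,s'$ off $\ell$. Denote the corresponding sum by $n(\ell;s,s')$. For $y$ of type $(6,1)$ the relation $\partial(y+\bar y)$ reads
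$$n(\ell;s,s')+n(\ell;s,s'')+n(\ell;s',s'')=0\ .$$
Let $Y_\ell$ be the vector space with these six generators and four relations. It has dimension $3$. We have shown that $H_2(\cC_*)$ is spanned by the pyramids and the image of $Y=\bigoplus_\ell Y_\ell$.

3. \emph{The stars of bent frames.} For a bent frame $\phi$, let $\cV^\phi$ be the quotient complex of $\cV_*$ spanned by the cells having $\phi$ as a face. The relative interior of $\phi$ lies in the symmetric space, which is an $8$-manifold. So $\cV^\phi$ has homology only in degree $6$. The projections define a $K$-equivariant chain map
$$\rho:\cV_*\to\bigoplus_\phi\cV^\phi\ .$$
The analogue of (\ref{ss}) for the target is a direct sum of spectral sequences ${}^\ell E$, one for each line $\ell$. Each converges to $0$ in total degrees less than $6$.

By Lemma \ref{orbits} we have ${}^\ell E^1_{0,1}=H_1((\Z/2)^2)$ and ${}^\ell E^1_{1,1}=0$. Consequently
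$$d^2:{}^\ell E^2_{2,0}\to{}^\ell E^2_{0,1}=\F^2$$
is an isomorphism.

No pyramid has a bent frame as a face. So in degrees $\leq2$ the bottom row of ${}^\ell E^1$ is spanned by the orbits of simplices in which $\ell$ is bent. The corresponding quotient of $\cK$ is $\bigoplus_{E\ni\ell}\cK_E$, which is acyclic. The argument of step 2 now applies verbatim and shows that $\rho$ maps $Y_\ell$ onto ${}^\ell E^2_{2,0}$. Also $\rho$ maps $Y_\ell$ to zero in the summands of the other lines. The kernel of $\rho$ on each $Y_\ell$ therefore has dimension $1$, and its kernel on $Y$ is isomorphic to $\lns$.

4. \emph{Conclusion.} By a) we have $\cH_1=E^2_{0,1}/d^2E^2_{2,0}$. The group $E^2_{0,1}$ is the direct sum of a part coming from unimodular frames and a part coming from bent frames, and $\rho$ is the projection onto the second part. By step 3 the image of $d^2$ projects onto this part. This proves b).

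Finally, let $z\in E^2_{2,0}$ satisfy $d^2z=0$. Then $d^2\rho(z)=0$, hence $\rho(z)=0$. Write $z$ as a sum of pyramids and the image of some $n\in Y$. Since $\rho$ kills pyramids, $\rho(n)=0$. This proves c).
\end{proof}

\subsection{Steinberg homology of $K$}
Let $W$ be a $G$-module. As $\cH_0$ is projective, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{HS}
H_q(K;\St\otimes W)=(\cH_q\otimes W)_G\qquad(q=0,1)\ .
\end{equation}
If $W$ is projective, this formula holds for all $q$.

\begin{lem}\label{H1} We have $H_1(K;\St)=0$. The group $H_1(K;\St\otimes\pts)$ is spanned by the two classes
$$\alpha=(p|a,b)\otimes a,\qquad\beta=(p|a,b)\otimes(p+a)\ .$$
\end{lem}

\begin{proof} In $(\cH_1)_G$ the three terms of (\ref{triangle}) are equal, so they vanish. The group $(\cH_1\otimes\pts)_G$ is spanned by the classes $(p|a,b)\otimes s$ with $s=a$, $p+a$, $p$, $a+b$, $p+a+b$. Tensor (\ref{triangle}) with one of the last three values of $s$. Its second and third terms become equal in the coinvariants, so its first term vanishes.
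\end{proof}

The map $[v,w]\mapsto[v,w,e_3]$ is an $M$-equivariant map $\St_2\to\St$. It is induced by the chain map which sends a rank $2$ Voronoi cell to its join with $e_3$.

\begin{lem}\label{H2} The group $H_2(K;\St)$ is spanned by the image of $H_2(M\cap K;\St_2)$ and the images of the groups $H_2(K_\phi)$, where $\phi$ is a frame of either kind.
\end{lem}

\begin{proof} We use the analogue of (\ref{ss}) for $K$. In the bottom row let $x_j$ be the orbit of type $(5,j)$. Each $x_j$ has boundary $Q$. The cells of types $(6,1)$ and $(6,2)$ have boundaries $x_0+x_1$ and $x_0+x_2$. So $E^2_{2,0}$ is spanned by the pyramid.

The stabilizers of the types $Q$, $(4,0)$ and $(4,1)$ are $\fS_4$, $\mu_4\times\fS_3$ and $\fS_3$. Thus $E^1_{1,1}$ has a basis consisting of three transpositions $\tau_Q,\tau_0,\tau_1$ and the generator $\xi$ of $\mu_4$.

Consider the cell $\{e_1,e_2,(i,1,0),e_3,(1,1,1)\}$ of type $(5,1)$, and the involution which fixes $e_1,e_2$ and sends $e_3$ to $-(1,1,1)$. It exchanges two facets. It acts as a transposition on the other three, which have types $Q$, $(4,1)$, $(4,1)$. So its image under $d^1$ is $\tau_Q$.

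The sign characters of the stabilizers of the two kinds of frames show that $d^1\tau_0$ and $d^1\tau_1$ are linearly independent. We will see in a moment that $d^1\xi=0$. Hence $E^2_{1,1}$ is spanned by $\xi$.

It remains to lift $\xi$ and the pyramid to $H_2(GL_2(\cO);\St_2)$. In the rank $2$ spectral sequence, $E^1_{0,1}=H_1(\mu_4\wr\Z/2)$ has as basis the class $\xi_1$ of $\mathrm{diag}(i,1)$ and the transposition. The scalar $i$ has class $2\xi_1=0$ there. So the class $\xi$ on the triangle is a permanent cycle.

The transposition on the triangle kills the transposition in $E^1_{0,1}$. The class $\xi_1$ survives: the inclusion of $\St_2$ into the permutation module on lines sends it to the class of $\mathrm{diag}(i,i)$, which is non-zero in $H_1$ of the triangular group. Therefore $d^2$ vanishes on the octahedron, which is a permanent cycle as well.
\end{proof}

\section{Degrees at least six}\label{high}

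The exact sequence $0\to C^0\to C^1\to C^2\to H_c^2(\cB)\to0$ gives a spectral sequence
$$E^1_{p,q}=H_q(\Gamma;\St\otimes C^{2-p})\Longrightarrow H_{p+q}(\Gamma;D)\ .$$
By (\ref{Stfin}), (\ref{HS}) and Lemma \ref{H1} we have
\begin{equation}\label{row0}
E^1_{0,0}=\F,\qquad E^1_{1,0}=E^1_{2,0}=E^1_{2,1}=0\ .
\end{equation}

\begin{lem}\label{inj} The differential $d^1:E^1_{1,1}\to E^1_{0,1}$ is injective.
\end{lem}

\begin{proof} Let $\cA$ be the standard apartment of $\cB$. The group $U$ is dense in its $\pi$-adic completion, so every $U$-orbit of cells contains exactly one cell of $\cA$. Thus $(C^j)_U$ is the vector space on the $j$-cells of $\cA$. The group $T$ acts on these cells with stabilizer $T_0$. The inclusion $\St\subset\F[\Gamma/B]$ induces maps
$$r:H_1(\Gamma;\St\otimes C^j)\to H_1(B;C^j)\to H_1(T;(C^j)_U)=\bigoplus H_1(T_0)$$
which commute with coboundaries. The sum is over the $T$-orbits of $j$-cells of $\cA$.

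An edge $e$ of $\cA$ lies in three chambers of $\cB$. One of them is the chamber $e^+$ of $\cA$ on the positive side of the wall of $e$. The other two are conjugate under $U$. Hence the coboundary of $e$ in $(C^2)_U$ is $e^+$.

Call $e$ \emph{long} if its wall belongs to the highest root. In that case $e^+$ lies on the negative side of its two other walls, so $e^+\neq f^+$ for every edge $f\neq e$. It follows that if $d^1x=0$, then the components of $r(x)$ at long edges vanish. The three summands of $E^1_{1,1}$ map to different components, and they are permuted by diagonal matrices. So it suffices to show that the long component of $r$ is injective on one of them.

Take the summand $H_1(K;\St\otimes\pts)$, where a point $s$ corresponds to the edge from $\cO^3$ to $\cO^3+\pi^{-1}\cO s$. This edge is $U$-conjugate to a long edge exactly when the last non-zero coordinate of $s$ is the second. Let $\xi_m\in H_1(T_0)$ be the class of the diagonal matrix with $i$ in position $m$ and $1$ elsewhere. The only relation among these classes is $\xi_1+\xi_2+\xi_3=0$.

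The long component of $r((p|a,b)\otimes s)$ is a sum over those orderings of the basis $p,a,b$ in which the last non-zero coordinate of $s$ is the second. An ordering contributes $\xi_m$, where $m$ is the position of $p$. For $\alpha$ the orderings are $(p,a,b)$ and $(b,a,p)$, giving $\xi_1+\xi_3$. For $\beta$ they are $(p,a,b)$ and $(a,p,b)$, giving $\xi_1+\xi_2$. These two classes are independent, and Lemma \ref{H1} finishes the proof.
\end{proof}

\begin{prop}\label{Nhigh} $N^d=0$ for $d\geq6$.
\end{prop}

\begin{proof} By (\ref{row0}) and Lemma \ref{inj}, we have $H_0(\Gamma;D)=\F$, and $H_k(K;\St\otimes\fls)$ surjects onto $H_k(\Gamma;D)$ for $k\leq2$. The map $\fls\to H_c^2(\cB)$ kills the coboundaries of the edges at the vertex $\cO^3$, so it factors through $\bSt$. We obtain a chain map
$$P_*=\Ind_K^\Gamma(\cV_*\otimes\bSt)\to D$$
which is onto on $H_k(\Gamma;-)$ for $k\leq2$.

The functor $(-\otimes\bSt)_G$ is exact. So the map $H_k(\Gamma;P_*)\to H_k((P_*)_\Gamma)$ is obtained by applying this functor to $\cH_k\to H_k(\cC_*)$. We check the hypothesis of Lemma \ref{norm}.b for $k\leq2$. For $k=0$, every frame is fixed by an involution of $K_\pi$, and $K_\pi$ acts trivially on $\bSt$. For $k=1$, we have $H_1(\cC_*)=0$. For $k=2$, Proposition \ref{level}.c and (\ref{Stfin}) show that the image is represented by sums of elements $\sigma\otimes w$ with $\sigma$ a pyramid, and these are again fixed by involutions of $K_\pi$. Hence $\nu=0$ for $k\leq2$.

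By Lemma \ref{norm}.a the map $H^d_\Gamma(X,X_s)\to H^d(\Gamma)$ is zero for $d=6,7,8$. For $d>8$ its source vanishes. So $N^d$ embeds in $J^d$ for $d\geq6$, which leaves only $d=7$.

The same lemma shows that $H^8_\Gamma(X,X_s)\neq0$. This group maps to zero in $H^8(\Gamma)$, so $H^7(\Gamma)\to H^7_\Gamma(X_s)$ is not onto. Its image surjects onto $A^7$, and $\dim J^7=1$. Therefore the image meets $J^7$ trivially, and $N^7=0$.
\end{proof}

\section{Degrees at most four}\label{low}

The unipotent radicals of the parabolic subgroups of $\Gamma$ are iterated extensions of $\Lambda$-modules, so they are mod-$2$ acyclic. In particular $H_*(B)=H_*(T)$. The inclusion $\St\subset\F[\Gamma/B]$ and the map $\St_2\to\St$ induce
$$\partial:H_k(\Gamma;\St)\to H_k(T),\qquad\mu:H_2(M;\St_2)\to H_2(\Gamma;\St)\ .$$
Let $I$ denote the image of $\mu$.

\begin{lem}\label{products} The space $I$ has dimension $4$, and $\partial$ is injective on it.
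\end{lem}

\begin{proof} By Weiss's theorem $H_*(T)\to H_*(M)$ is onto. The sequence $0\to\St_2\to\F[\mathbb P^1(\Q(i))]\to\F\to0$ therefore identifies $H_2(M;\St_2)$ with the kernel of $H_2(T)\to H_2(M)$. This kernel has dimension $8-2=6$.

The map $\St_2\to\St$ extends to the $M$-map which sends a line $\lambda$ in the plane $\Pi=\langle e_1,e_2\rangle$ to the sum of flags
$$(\lambda\subset\Pi)+(\lambda\subset\lambda+\langle e_3\rangle)+(\langle e_3\rangle\subset\lambda+\langle e_3\rangle)\ .$$
So $\partial\mu$ is the restriction of the endomorphism $\theta=1+\sigma+\sigma^{-1}\tau$ of $H_2(T)$. Here $\tau=(12)$, and $\sigma$ is the $3$-cycle with $\sigma^{-1}\tau=(23)$.

Let $e=1+\sigma+\sigma^2$, a central idempotent. On $eH_2(T)$ we have $\theta=\tau$. On $(1+e)H_2(T)$ we have $\theta=\sigma^{-1}(1+\tau)$. The module $H^2(T)$ is the sum of $V$ and the exterior square of $V\oplus V$, and $V\otimes V\cong V\oplus\F[\fS_3/A_3]$. Hence $(1+e)H_2(T)\cong V\oplus V$. The kernel of $\theta$ thus has dimension $2$ and consists of the elements $(1+\tau)z$ with $ez=0$.

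Such an element corresponds to $z\otimes[e_1,e_2]\in H_2(M;\St_2)$, and $\mu$ sends it to $z\otimes[e_1,e_2,e_3]$. The cyclic permutation matrix lies in $\Gamma$ and fixes $[e_1,e_2,e_3]$. So this class equals $ez\otimes[e_1,e_2,e_3]=0$. Therefore $\ker\mu=\ker\partial\mu$, and this kernel has dimension $2$.
\end{proof}

\begin{lem}\label{bound} We have $H_0(\Gamma;\St)=H_1(\Gamma;\St)=0$ and $H_2(\Gamma;\St)=I$.
\end{lem}

\begin{proof} The chain complex of $\cB$ gives a spectral sequence
$$E^1_{p,q}=H_q(\Gamma;\St\otimes C^p)\Longrightarrow H_{p+q}(\Gamma;\St)\ .$$
As before, $E^1_{0,0}=E^1_{1,0}=E^1_{0,1}=0$ and $E^1_{2,0}=\F$. This proves the first assertion.

The sequence $\fls\to\pts\oplus\lns\to\F\to0$ is exact, and $(\cH_1)_G=0$. By (\ref{HS}), the image of $d^1:E^1_{2,1}\to E^1_{1,1}$ projects onto the sum of two of the three summands. So $\dim E^2_{1,1}\leq2$ by Lemma \ref{H1}.

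Let $\Phi$ be the image of $E^1_{0,2}$ in $H_2(\Gamma;\St)$. It is spanned by the image of $H_2(K;\St)$ and its conjugates under diagonal matrices in $GL_3(\Lambda)$. Such conjugations preserve $I$ and do not change $\partial$.

We claim that $\Phi\subset I$. A frame of either kind is a basis of $\Lambda^3$. Hence the classes coming from frame stabilizers come from $H_2$ of the monomial subgroup of $\Gamma$, with coefficient $[e_1,e_2,e_3]$. The intersection of that subgroup with $M$ has index $3$ in it, so these classes lie in $I$. The claim now follows from Lemma \ref{H2}.

The group $K$ is transitive on rational flags, so $\partial\Phi$ lies in $H_2(T_0)$, which has dimension $3$. The image of $\partial$ maps to zero in the homology of both maximal parabolic subgroups. The first Chern classes of their $2\times2$ blocks restrict to independent elements of $H^2(T_0)$. Thus $\dim\partial\Phi\leq1$, and $\dim\Phi\leq1$ by Lemma \ref{products}.

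Altogether $\dim H_2(\Gamma;\St)\leq1+2+1=\dim I$.
\end{proof}

\begin{prop}\label{Nlow} $N^d=0$ for $d\leq4$.
\end{prop}

\begin{proof} Let $\Delta$ be the Tits building over $\Q(i)$. There is an exact sequence
$$H_d^\Gamma(\Delta)\to H_d(\Gamma)\to H_{d-2}(\Gamma;\St)\to H^\Gamma_{d-1}(\Delta)\ ,$$
and $\partial$ factors through its last map. By the two preceding lemmas, $\partial$ is injective in degrees $\leq2$. So $H_d^\Gamma(\Delta)\to H_d(\Gamma)$ is onto for $d\leq4$.

The Borel construction of $\Delta$ is mod-$2$ equivalent, over $B\Gamma$, to the homotopy pushout of $BM\leftarrow BT\to BM'$, where $M'$ is the other standard Levi subgroup. The groups $M$ and $M'$ centralize involutions $t,t'\in T$. This pushout is therefore equivalent to the pushout of the Borel constructions of
$$X^t\leftarrow X^{\langle t,t'\rangle}\to X^{t'}$$
for $M$, $T$ and $M'$, which maps to the Borel construction of $X_s$ over $B\Gamma$. It follows that $H^d(\Gamma)\to H^d_\Gamma(X_s)$ is injective for $d\leq4$, so that $N^d$ embeds in $J^d$.

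This settles $d\leq3$. If $0\neq u\in N^4$, then $e_3u$ or $e_3'u$ is a non-zero element of $N^7$ by Lemma \ref{pairing}. This contradicts Proposition \ref{Nhigh}.
\end{proof}

\section{Degree five}\label{euler}

\begin{lem}\label{chi} The orbit spaces have Euler characteristics $\chi(X/\Gamma)=0$ and $\chi(X_s/\Gamma)=1$.
\end{lem}

\begin{proof} For a finite group $H$, the sum of $1/|C_H(g)|$ over its conjugacy classes is $1$. Summing this identity over the orbits of cells gives Brown's formula \cite{Br2}
$$\chi(X/\Gamma)=\sum_{(g)}\chi(C_\Gamma(g))\ .$$
The sum is over the conjugacy classes of elements of finite order, and the terms are the usual rational Euler characteristics of groups.

We have $\chi(K)=0$ by Harder's Gauss--Bonnet theorem \cite{Ha}. Hence $\chi(\Gamma)=0$, by the action on $\cB$. If $g\neq1$, then $g$ is not a scalar, and $\Q(i)[g]$ is a product of fields of total degree at least $2$ over $\Q(i)$. By the $S$-unit theorem $\Lambda[g]^\times$ has rank at least $2$, whereas $\Lambda^\times$ has rank $1$. So $C_\Gamma(g)$ has a central element of infinite order, and its Euler characteristic vanishes by Gottlieb's theorem \cite{Go}. Thus $\chi(X/\Gamma)=0$. The same argument gives $\chi(X^{E_1}/M)=0$, since the centre of $M$ is infinite.

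For a finite group of even order, the orbit space of the complex of non-trivial elementary abelian $2$-subgroups has Euler characteristic $1$, by a theorem of Webb \cite{Webb}. Apply this to the stabilizer of each cell of $X_s$ and sum over the orbits of cells. This gives
$$\chi(X_s/\Gamma)=\chi(X^{E_1}/M)+\chi(X^{E_2}/T.\fS_3)-\chi(X^{E_2}/T.\fS_2)\ .$$
The last two spaces have the rational cohomology of the groups $T.\fS_3$ and $T.\fS_2$. Now $H^*(T;\Q)$ is the exterior algebra on the reflection representation of $\fS_3$. Its $\fS_3$-invariants are $\Q$ in degree $0$, and its $\fS_2$-invariants are $\Q$ in degrees $0$ and $1$. So $\chi(X_s/\Gamma)=0+1-0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Propositions \ref{Nhigh} and \ref{Nlow}, $N$ is concentrated in degree $5$. Since $\psi$ is onto, the long exact sequence of the pair $(X,X_s)$ reduces to
\begin{equation}\label{les}
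\cdots\to H^d_\Gamma(X,X_s)\to N^d\to J^d\to H^{d+1}_\Gamma(X,X_s)\to\cdots\ .
\end{equation}
The stabilizers outside $X_s$ have odd order, so $H^*_\Gamma(X,X_s)=H^*(X/\Gamma,X_s/\Gamma)$. This has Euler characteristic $-1$ by Lemma \ref{chi}, while $J$ has Euler characteristic $2-1=1$. The sequence (\ref{les}) gives
$$-1=-\dim N^5-1\ .$$
Hence $N=0$, which is part a). Part b) follows from Theorem \ref{henn}.b.
\end{proof}

\section{Consequences for Quillen's conjecture}\label{cons}

\begin{proof}[Proof of Corollary \ref{QC}] Let $Z\cong\Lambda^\times$ be the centre of $GL_3(\Lambda)$. The subgroup $\Gamma\times Z$ has index $3$, so restriction to it is injective in mod-$2$ cohomology. By Theorem \ref{main} and the K\"unneth formula, restriction to $T\times Z$ is injective as well. Thus $H^*(GL_3(\Lambda))$ is detected on diagonal matrices. By \cite[Theorem 5.1]{H3}, this detection property is equivalent both to $C(3,\Lambda,2)$ and to the stated description of the cohomology algebra.
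\end{proof}

\begin{proof}[Proof of Corollary \ref{rel}] The sequence (\ref{les}) is exact for every $X$ as in the statement. Since $N=0$, the connecting homomorphism is an isomorphism $J^d\cong H^{d+1}_\Gamma(X,X_s)$, and Theorem \ref{henn}.a applies.
\end{proof}

\end{document}
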